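\documentclass[aps,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Im{{\rm Im}\,}

\begin{document}

\title{Exact time and unique unitary evolution in the quantum cosmology of $f(R,T)$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A coupling between curvature and matter changes the problem of time in quantum cosmology, because the momentum of a fluid clock then enters the Hamiltonian constraint nonlinearly. We study this problem in $f(R,T)$ gravity with a perfect fluid described by Brown's action. We shift the fluid time by a multiple $\theta$ of the expansion rate, and we show that for $f_{RR}\neq0$ the Wheeler--de Witt equation becomes an exact Schr\"odinger equation if and only if $f_{RR}f_{TT}=(f_{RT}-\theta)^2$. This class contains every nonlinear model $F^0(R)+\theta RT$. For dust and $\theta>0$ we prove that the Hamiltonian is essentially self-adjoint in the flat, closed and Bianchi type I geometries, for a large class of functions $F^0$ that includes $R+\alpha R^2$. No boundary condition is needed at the Big Bang, and $\ln a$ propagates with speed at most $1/\sqrt{48\theta}$. The coupling is responsible for this, since at $\theta=0$ the Hamiltonian of the isotropic $R+\alpha R^2$ model has infinite deficiency indices. For fluids with positive pressure and the appropriate sign of $\theta$, the evolution near the Big Bang is again unique. We also show that the energy spectrum of the isotropic polynomial dust models is the whole real line, and we obtain the exact bounce probability of the flat $R+\theta RT$ dust Universe.
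\end{abstract}

\maketitle

\section{Introduction}

General relativity describes gravity accurately on the scales where it has been tested directly. The accelerated expansion of the Universe and the initial singularity have nevertheless motivated many extensions of it. In $f(R,T)$ gravity \cite{HLNO} the Lagrangian depends on the Ricci scalar $R$ and on the trace $T$ of the energy-momentum tensor. The resulting coupling of matter to geometry is strongest at high density, so it is natural to examine it in quantum cosmology.

The Wheeler--de Witt equation \cite{DW} contains no time. A standard remedy is to use a perfect fluid as a clock \cite{Schutz,LR}. With minimal coupling the clock momentum enters the constraint linearly, and one obtains a Schr\"odinger equation. This was done for $f(R)$ gravity by Vakili \cite{Vak}. A Schr\"odinger equation determines the evolution, however, only if its Hamiltonian has a unique self-adjoint extension. In fluid-time cosmology this often fails, and the predictions then depend on a boundary condition at zero volume \cite{GD,Maeda,ABFM}.

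The quantum cosmology of $f(R,T)$ gravity was initiated by Xu, Harko and Liang \cite{XHL}. For $f=F^0(R)+\theta RT$ they obtained a Schr\"odinger--Wheeler--de Witt (SWDW) equation by taking the limit $R\to\infty$ and assuming that one term of the Hamiltonian is the momentum of time. They estimated energy levels and a transition probability in a two-state approximation, and they conjectured that a quantum time also exists in the Bianchi type I geometry. Recently Hazinedar, Heydarzade and Jalalzadeh \cite{HHJ} introduced Schutz's clock into this formalism. They studied the separable models $F^0(R)+G^0(T)$, again in a high-curvature limit, and in the $F^0(R)$ case they imposed a boundary condition at $a=0$.

On the classical side, it has become clear that the fluid must be given a complete off-shell action \cite{FC,BA}. The separable models then reduce to $f(R)$ gravity with a redefined fluid \cite{BA}, so that new effects require $f_{RT}\neq0$. The classical cosmology of the simplest such model, $R+\theta RT$, was studied in \cite{BBD}. To our knowledge, neither an exact Schr\"odinger equation nor a proof of unitarity is available for a model with $f_{RT}\neq0$.

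In the present paper we supply both, with no high-curvature limit and no expansion in $\theta$. We use Brown's fluid action \cite{Brown}, as in \cite{BA,BBD}, instead of the prescription $L_m=p$ of \cite{XHL}. The main step is a change of clock, which for dust subtracts a multiple of York's extrinsic time \cite{York} from the fluid time. The new clock gives a positive inner product that contains a derivative of the wave function, and this extra control makes the evolution unique.

The paper is organized as follows. The Wheeler--de Witt equation is derived in Section~\ref{s2}. In Section~\ref{s3} we introduce the clock, determine the models that admit an exact SWDW equation, and treat the Bianchi type I geometry. The main theorem is stated and proved in Section~\ref{s4}. The spectrum and the bounce probability are obtained in Section~\ref{s5}, and the results are discussed in Section~\ref{s6}. The Appendix proves the conservation law on which the main theorem rests.

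\section{The Hamiltonian constraint of $f(R,T)$ cosmology}\label{s2}

We set $\hbar$, $16\pi G_N$, the speed of light and the comoving volume equal to one.

\subsection{The action}

The action is \cite{Brown,BA}
\be
\mathcal S=\int\left[f(R,T)-\rho(n,s)\right]\sqrt{-g}\,d^4x+\int J^\mu\left(\partial_\mu\vartheta_1+s\,\partial_\mu\vartheta_2+B_A\partial_\mu\alpha^A\right)d^4x .
\ee
Here $n$ is the particle density, $s$ is the entropy per particle, and $J^\mu$ is the densitized particle flux. The $\alpha^A$ label the flow lines, and $\vartheta_1,\vartheta_2,B_A$ are multipliers. We take $\rho=e^sn^{1+w}$. The pressure is then $w\rho$, and $T=(3w-1)\rho$. We assume $w\neq1/3$.

For a homogeneous comoving fluid the second integral is $\int(\mathcal N\dot\vartheta_1+\mathcal Ns\,\dot\vartheta_2)dt$, with $\mathcal N=na^3$. The rest of the action depends on the fluid only through
\be
\rho=E\,a^{-3(1+w)},\qquad E=e^s\mathcal N^{1+w}.
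\ee
If we take $E$ and $\mathcal N$ as new momenta, the pair containing $\mathcal N$ decouples. There remains the term $\int E\dot\tau_0\,dt$, where $\tau_0$ is the usual fluid time.

\subsection{The effective Lagrangian}

We consider the Friedmann--Robertson--Walker (FRW) metric with lapse $N$, scale factor $a=e^x$ and curvature index $k$. We also consider the Bianchi type I metric, for which $k=0$ and the directional scale factors are $ae^{\beta_+\pm\sqrt3\beta_-}$ and $ae^{-2\beta_+}$. With $h=\dot x/N$ and $\beta=(\beta_+,\beta_-)$,
\be
R=6\left(\frac{\dot h}{N}+2h^2+\frac{k}{a^2}+\frac{|\dot\beta|^2}{N^2}\right),
\ee
where $\beta=0$ in the FRW case. Suppose that $f_{RR}\neq0$, and define the Legendre transform
\be
U(\phi,\rho)=\phi R-f\big(R,(3w-1)\rho\big)+\rho,\qquad\phi=f_R .
\ee
We replace $f-\rho$ by $\phi R-U$, integrate the term containing $\dot h$ by parts, and put $y=a\phi$. This gives
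\be\label{L}
L=\frac{6a^2}{N}\left(-\dot x\dot y+y|\dot\beta|^2\right)+6kNy-Na^3U(y/a,\rho)+E\dot\tau_0 .
\ee

\subsection{The Wheeler--de Witt equation}

The momenta are $P_x=-6a^2\dot y/N$, $P_y=-6a^2h$ and $P_\beta=12a^2y\dot\beta/N$. The quantity $\kappa=|P_\beta|/2$ is conserved, and it is absent in the FRW case. The Hamiltonian is $N\mathcal C/6a^2$, with
\be\label{C}
\mathcal C=-P_xP_y+\frac{\kappa^2}{y}-36ka^2y+6a^5U\!\left(\frac ya,\,Ea^{-3(1+w)}\right).
\ee
We quantize $-P_xP_y$ as $\partial_x\partial_y$. For the two-dimensional FRW minisuperspace this is the Laplace--Beltrami ordering, which does not depend on the choice of lapse. We keep the same ordering in the Bianchi type I case. The Wheeler--de Witt equation is $\hat{\mathcal C}\Psi=0$, with $E=-i\partial/\partial\tau_0$. In general it is not of first order in $\tau_0$, because $U$ is nonlinear in $\rho$.

\section{The exact Schr\"odinger--Wheeler--de Witt equation}\label{s3}

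\subsection{The time variable}

For a real constant $\theta$ let
\be
\sigma=(3w-1)\theta,\qquad S(x)=\sigma a^{-2-3w},
\ee
and introduce the variables
\be\label{ct}
v=y-ES,\qquad P_v=P_y,\qquad\Pi=P_x+ES'P_y,\qquad\tau=\tau_0-SP_y .
\ee
The transformation is canonical, since
\be
P_xdx+P_ydy+Ed\tau_0=\Pi\,dx+P_vdv+Ed\tau+d(ESP_v).
\ee
On wave functions of fixed $E$ it is the substitution $y=v+ES(x)$, so it introduces no ordering ambiguity. The new clock is $\tau=\tau_0+6\sigma a^{-3w}h$. For dust this is $\tau_0-2\theta K$, where $K=3h$ is the expansion.

\begin{theorem}\label{t1}
Let $f_{RR}\neq0$. In the variables (\ref{ct}), the FRW constraint is affine in $E$ if and only if
\be\label{MA}
f_{RR}f_{TT}=(f_{RT}-\theta)^2 .
\ee
\end{theorem}

{\it Proof.} Let $\tilde U(\chi,\rho)$ be the Legendre transform built from $\tilde f=f-\theta RT$. Then $U(\phi,\rho)=\tilde U(\chi,\rho)$ with $\chi=\phi-\sigma\rho=v/a$. The constraint becomes
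\be
\mathcal C=-\Pi P_v+ES'P_v^2-36ka^2(v+ES)+6a^5\tilde U(v/a,\rho).
\ee
It is affine in $E$ exactly when $\tilde U_{\rho\rho}=0$. At fixed $\chi$ we have $\tilde U_\rho=1-(3w-1)\tilde f_T$ and $\partial R/\partial\rho=-(3w-1)\tilde f_{RT}/\tilde f_{RR}$. Hence
\be
\tilde U_{\rho\rho}=-(3w-1)^2\,\frac{\tilde f_{RR}\tilde f_{TT}-\tilde f_{RT}^2}{\tilde f_{RR}},
\ee
which vanishes exactly when (\ref{MA}) holds. \hfill$\square$

\medskip
The models that satisfy (\ref{MA}) are thus described by two functions,
\be
\tilde U=V(\chi)+W(\chi)\rho,
\ee
which we take to be defined on an open interval $I$. For $f=F^0(R)+\theta RT$ we have $W=1$, $\chi=F^0_R$ and $V=RF^0_R-F^0$. This model fails the test with the unshifted clock $\tau_0$, because $f_{RR}f_{TT}-f_{RT}^2=-\theta^2\ne0$.

\subsection{The isotropic Universe}

For these models the Wheeler--de Witt equation takes the exact form
\be\label{SW}
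iG\,\frac{\partial\psi}{\partial\tau}=A\psi,\qquad A=\partial_x\partial_v+M,\qquad G=g_0-g_1\partial_v^2,
\ee
on the region $\Omega=\{(x,v):v/a\in I\}$. Its coefficients are
\be\label{coef}
M=6a^5V(v/a)-36ka^2v,\qquad g_0=6a^{2-3w}W(v/a)-36k\sigma a^{-3w},\qquad g_1=-(2+3w)\sigma a^{-2-3w}.
\ee
If $w\ge0$, $\sigma<0$, $k\ge0$ and $W>0$, then $g_0$ and $g_1$ are positive. We can therefore define the positive inner product
\be\label{ip}
\langle\varphi,\psi\rangle_G=\int_\Omega\left(g_0\,\bar\varphi\psi+g_1\,\bar\varphi_v\psi_v\right)dx\,dv .
\ee
For dust the condition $\sigma<0$ means $\theta>0$. For the opposite sign, $g_1<0$ and the form is indefinite.

\subsection{The Bianchi type I Universe}

When $\sigma<0$, the anisotropy term in (\ref{C}) is $\kappa^2/(v-E|S|)$, which is not affine in $E$. We linearize it in the usual way for rational eigenvalue problems, by adding the component $\omega=\kappa\psi/y$. Classically $\kappa/y=6a^2|\dot\beta|/N$ measures the shear. The equation becomes
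\be\label{BI}
i\begin{pmatrix}G&0\\0&|S|\end{pmatrix}\frac{\partial}{\partial\tau}\begin{pmatrix}\psi\\ \omega\end{pmatrix}=\begin{pmatrix}A&\kappa\\ \kappa&-v\end{pmatrix}\begin{pmatrix}\psi\\ \omega\end{pmatrix}.
\ee
Indeed, for a time dependence $e^{iE\tau}$ the second row reads $y\omega=\kappa\psi$, and the first row is then $\hat{\mathcal C}\psi=0$. The squared norm of $\Psi=(\psi,\omega)$ is $\langle\psi,\psi\rangle_G+\int|S||\omega|^2dx\,dv$, which is again positive. We work at fixed $P_\beta$; the full theory is the direct integral over $P_\beta$. Equation (\ref{BI}) provides the anisotropic quantum time conjectured in \cite{XHL}.

The classical rate of the clock follows from $\dot\tau=(N/6a^2)\,\partial\mathcal C/\partial E$. For dust, $W=1$ and $N=1$ it is
\be\label{rate}
\dot\tau=1+6\theta\left(2h^2+\frac{k}{a^2}+|\dot\beta|^2\right).
\ee
The clock is therefore monotonic on every solution, and $|dx/d\tau|\le|h|/(1+12\theta h^2)\le1/\sqrt{48\theta}$. We show next that the same bound holds in the quantum theory.

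\section{Unitary evolution of the quantum Universe}\label{s4}

\subsection{Assumptions and the main theorem}

We make the following assumptions.
\begin{itemize}
\item[(A1)] $w\ge0$ and $\sigma<0$. The geometry is FRW with $k=0$ or $k=1$, or Bianchi type I.
\item[(A2)] $V,W\in C^1(I)$, $V$ is bounded below, and $W\ge W_0>0$.
\item[(A3)] If $I$ is unbounded, then $V/|\chi|\to\infty$ at each infinite end of $I$, and
\[
|(\chi-\chi_0)V'|\le C(1+|V|),\qquad|(\chi-\chi_0)W'|\le CW .
\]
Here $\chi_0$ is the finite endpoint of $I$, or $\chi_0=0$ if $I=\mathbb R$.
\end{itemize}
Assumptions (A2) and (A3) hold in the following cases.
\begin{enumerate}
\item $f=F^0(R)+\theta RT$, with $F^0$ a polynomial of degree $d\ge2$ such that $F^0_{RR}>0$ on $\mathbb R$. Here $I=\mathbb R$, and $V$ and $\chi V'=RF^0_R$ both grow like $|\chi|^{d/(d-1)}$. For Starobinsky's function $R+\alpha R^2$ \cite{Star}, with $\alpha>0$, we have $V=(\chi-1)^2/4\alpha$.
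\item $f=F^0(R)+\theta RT$ on any interval of $R$ where $F^0_{RR}>0$ and $F^0_R$ is bounded. Here $V$ is convex on a bounded interval, and hence bounded below.
\item $f=R+\alpha R^2/(1-\gamma T)+\theta RT$ with dust and $\alpha,\gamma>0$. Here $V=(\chi-1)^2/4\alpha$ and $W=1+\gamma V$.
\end{enumerate}

Let $\mathcal D$ be the space of smooth wave functions with compact support in $\Omega$, and let $\mathcal H$ be its completion in the norm of Section~\ref{s3}. If $I$ has a finite endpoint, the completion makes $\psi$ vanish there, and this is part of our definition of the state space. Nothing is imposed at $a=0$ or at $a=\infty$.

We define $H=G^{-1}A$ on $\mathcal D$ by
\be
\langle\varphi,H\psi\rangle_G=\int\bar\varphi A\psi\,dx\,dv\qquad\text{for all }\varphi\in\mathcal H,
\ee
and in the same way with the matrices of (\ref{BI}). The operator $H$ is symmetric. The SWDW equation is $i\partial_\tau\Psi=H\Psi$, and the fluid energy is $E=-H$. The probability density and the current in $x$ are
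\be
\varrho(x)=\int\left(g_0|\psi|^2+g_1|\psi_v|^2+|S||\omega|^2\right)dv,\qquad j(x)=\Im\!\int\bar\psi\psi_v\,dv,
\ee
where $\omega$ is omitted in the FRW case. We write ${\rm Prob}_\tau$ for probabilities computed with $\varrho$ at time $\tau$. Finally, let
\be
\ell=\sqrt{24(2+3w)|\sigma|W_0},\qquad z=\begin{cases}\ell\ln a,&w=0,\\ -\ell a^{-3w}/3w,&w>0.\end{cases}
\ee
The variable $z$ increases from $-\infty$ at $a=0$ to $z_\infty$ at $a=\infty$. We have $z_\infty=\infty$ for $w=0$ and $z_\infty=0$ for $w>0$.

\begin{theorem}\label{t2}
Assume (A1)--(A3).
\begin{itemize}
\item[(i)] For dust, $H$ is essentially self-adjoint on $\mathcal D$. The SWDW equation therefore determines a unique unitary evolution.
\item[(ii)] For every $w\ge0$, $H$ has self-adjoint extensions. For each extension, each state and each $Z<z_\infty$,
\be\label{cone}
{\rm Prob}_\tau\big(z<Z-|\tau|\big)\le{\rm Prob}_0\big(z<Z\big).
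\ee
\item[(iii)] For given initial data, all self-adjoint extensions give the same wave function in the region $z<z_\infty-|\tau|$. At every time this region contains all sufficiently small values of $a$.
\end{itemize}
\end{theorem}

For dust and $W=1$ we have $\ell=\sqrt{48\theta}$, so (\ref{cone}) is the quantum form of the bound obtained from (\ref{rate}). Note that this bound does not depend on $F^0$.

\subsection{Proof of the main theorem}

The proof rests on a local conservation law, which must hold on the whole domain of the adjoint $H^*$.

\begin{lemma}\label{l1}
Assume (A1)--(A3). For every $\Psi\in D(H^*)$ and every real $\zeta\in C_c^\infty(\mathbb R)$,
\be\label{flux}
2\,\Im\langle\zeta^2\Psi,H^*\Psi\rangle_G=-\int(\zeta^2)'(x)\,j(x)\,dx .
\ee
\end{lemma}

For $\Psi\in\mathcal D$ this is an integration by parts. The content of the lemma is that no probability escapes through the ends of the $v$ axis, where the curvature may diverge. This is not automatic. The operator $A$ is hyperbolic and $M$ is unbounded, and hyperbolic operators can fail to be essentially self-adjoint even when the classical motion is complete \cite{Kam}. The lemma is proved in the Appendix. The rest of the argument follows the finite propagation speed method of Chernoff \cite{Cher}.

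From (\ref{coef}) we have $2\sqrt{g_0g_1}\ge\ell a^{-3w}=z'(x)$. Since $g_0|\psi|^2+g_1|\psi_v|^2\ge2\sqrt{g_0g_1}\,|\psi||\psi_v|$, it follows that
\be\label{jb}
z'(x)\,|j(x)|\le\varrho(x).
\ee

(i) Let $w=0$ and $H^*\Psi=\pm i\Psi$. In (\ref{flux}) take $\zeta(x)=\zeta_0(x/L)$, where $\zeta_0=1$ near the origin. By (\ref{jb}),
\be
2\int\zeta^2\varrho\,dx\le\frac{C}{\ell L}\,\|\Psi\|_G^2 .
\ee
Letting $L\to\infty$ gives $\Psi=0$. Both deficiency indices vanish, so $H$ is essentially self-adjoint.

(ii) The operator $H$ commutes with complex conjugation. By von Neumann's theorem it has self-adjoint extensions \cite{RS}, and each of them is a restriction of $H^*$. Let $\Psi(\tau)$ be any continuously differentiable solution of $i\partial_\tau\Psi=H^*\Psi$ with bounded norm. For $\tau\ge0$ put
\[
\zeta=\zeta_1(z+\tau)\,\zeta_2(z/L).
\]
Here $\zeta_1$ is smooth and nonincreasing, equals 1 near $-\infty$, and vanishes on $[Z,\infty)$. The smooth function $\zeta_2$ vanishes below $-2$ and equals 1 above $-1$. Then $\zeta$ has compact support in $x$, and (\ref{flux}) and (\ref{jb}) give
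\be
\frac{d}{d\tau}\int\zeta^2\varrho\,dx=\int(\zeta_1^2)'\,\zeta_2^2\,(\varrho-z'j)\,dx+O(L^{-1})\le O(L^{-1}).
\ee
We integrate in $\tau$, let $L\to\infty$, and let $\zeta_1$ increase to the indicator function of $(-\infty,Z)$. This gives (\ref{cone}) for $\tau\ge0$. For $\tau\le0$ we use $\zeta_1(z-\tau)$. The estimate applies to the evolution of data in $\mathcal D$ under any extension, and it extends to all states by density.

(iii) For data in $\mathcal D$, the difference of two such evolutions solves $i\partial_\tau\Psi=H^*\Psi$ and vanishes at $\tau=0$. By the estimate just proved, it vanishes for $z<Z-|\tau|$, for every $Z<z_\infty$. The general case follows by density. \hfill$\square$

\medskip
The proof also covers two variants of the model. First, adding radiation to the dust leaves $T$ unchanged and adds only a multiple of $a$ to $M$, so the theorem continues to hold. Second, \cite{XHL} uses the coupling $\theta=\delta/a$. The transformation (\ref{ct}) then applies with $S=(3w-1)\delta\,a^{-3-3w}$, and we find $g_1=S'$ and $g_0=6a^{2-3w}W-36ka^2S$. If $(3w-1)\delta<0$, statements (ii) and (iii) hold with $z$ a negative multiple of $a^{-3w-1/2}$.

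\subsection{The role of the matter-geometry coupling}

Without the coupling, the evolution is far from unique.

\begin{proposition}\label{p1}
Consider the FRW model with dust, $\theta=0$, $W=1$, and $I=\mathbb R$ or $I=(0,\infty)$. Suppose that $V$ is continuous and that $|V|\le C\chi^q$ for $\chi\ge1$, with $1\le q<4$. Then both deficiency indices of $H$ are infinite.
\end{proposition}

{\it Proof.} Now $\mathcal H=L^2(\Omega,6a^2dx\,dv)$ and $H=A/6a^2$. Let $\zeta(x)$ be smooth and real, with $\zeta=1$ for $x\le-1$ and $\zeta=0$ for $x\ge0$. For $\eta\in C_c^\infty(0,\infty)$ put $\psi_\eta=\zeta(x)\eta(v)\in\mathcal H$. As $a\to0$,
\[
A\psi_\eta=M\eta=O(a^{5-q}+a^2).
\]
Since $q<4$, the integral $\int a^{-2}|A\psi_\eta|^2dx\,dv$ converges, and so $\psi_\eta\in D(H^*)$. For two such functions,
\be
\langle\psi_{\eta_1},H^*\psi_{\eta_2}\rangle_G-\langle H^*\psi_{\eta_1},\psi_{\eta_2}\rangle_G=\int\zeta\zeta'dx\int(\bar\eta_1\eta_2'-\bar\eta_1'\eta_2)\,dv=-\int\bar\eta_1\eta_2'\,dv .
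\ee
This form is nondegenerate on $C_c^\infty(0,\infty)$. Hence no nonzero $\psi_\eta$ lies in the domain of the closure $\bar H$, and $D(H^*)/D(\bar H)$ has infinite dimension. The two indices are equal because $H$ commutes with complex conjugation, so both are infinite. \hfill$\square$

\medskip
The proposition covers all the polynomial models listed above. For these models an arbitrarily small $\theta>0$ therefore removes an infinite-dimensional ambiguity. The states $\psi_\eta$, which carry probability through $a=0$, have infinite norm as soon as $g_1=2\theta/a^2$ is present.

\section{The energy spectrum and the transition probability}\label{s5}

\subsection{The energy spectrum of the nonlinear models}

\begin{proposition}\label{p2}
Consider the FRW model with dust under (A1)--(A3), with $W=1$ and $I=\mathbb R$. Suppose that $|V|\le C(1+|\chi|^q)$ and $|V'|\le C(1+|\chi|^{q-1})$, with $1\le q<7/3$. Then the spectrum of $\bar H$ is $\mathbb R$.
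\end{proposition}

{\it Proof.} Fix $E\in\mathbb R$ and nonzero real functions $\zeta,\eta\in C_c^\infty(\mathbb R)$. For large $L$ let
\[
\psi=\zeta(x+L)\,\eta'\big(v+ES(x)\big),\qquad\epsilon=e^{-L}.
\]
The support of $\psi$ has bounded area. On it $a$ is comparable to $\epsilon$, $v=O(\epsilon^{-2})$ and $\chi=O(\epsilon^{-3})$. Since $g_1=2\theta/a^2$, we have $\|\psi\|_G^2\ge C^{-1}\epsilon^{-2}$.

Because $g_1=S'$, the terms containing $\eta'''$ cancel in $(A+EG)\psi$, and
\be
(A+EG)\psi=\partial_vr_1+r_0,\qquad r_1=\zeta'\eta'+(M+Eg_0)\zeta\eta,\qquad r_0=-M_v\zeta\eta .
\ee
The assumptions give $r_1=O(1+\epsilon^{5-3q})$ and $r_0=O(\epsilon^2+\epsilon^{7-3q})$. By the definition of $H$ and the Cauchy--Schwarz inequality,
\be
\|(H+E)\psi\|_G^2\le\int\left(\frac{|r_1|^2}{g_1}+\frac{|r_0|^2}{g_0}\right)dx\,dv=O(\epsilon^2+\epsilon^{12-6q}).
\ee
The ratio $\|(H+E)\psi\|_G^2/\|\psi\|_G^2$ is thus $O(\epsilon^4+\epsilon^{14-6q})$, which tends to zero. Hence $-E$ belongs to the spectrum. \hfill$\square$

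\medskip
The polynomial models satisfy the hypotheses with $q=2$. They have no isolated energy levels and no energy gap, even when the Universe is closed. The states of nonnegative fluid energy form a nontrivial spectral subspace. This subspace is invariant under the evolution, and (\ref{cone}) holds for all states in it.

\subsection{The transition probability in the $R+\theta RT$ model}

The model $f=R+\theta RT$, which is the explicit example of \cite{XHL}, has $f_{RR}=0$ and must be treated separately. We take dust, $\theta>0$ and the flat FRW geometry. Equation (\ref{L}) holds with $U=\rho$ and $y=a+ES$. In terms of the same clock $\tau=\tau_0-6\theta h$ it becomes, up to a total derivative,
\be
L=-\frac6N(a^3+2\theta E)\dot x^2-NE+E\dot\tau .
\ee
Variation of $N$ gives $\rho=6h^2/(1-12\theta h^2)$, in agreement with \cite{BBD}. The momentum is $\Pi=-12(a^3+2\theta E)h$, and the constraint is $\Pi^2=24a^3E+48\theta E^2$. With $\Pi=-i\partial_x$ we obtain
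\be\label{KG}
48\theta\,\partial_\tau^2\psi-\partial_x^2\psi+24ie^{3x}\partial_\tau\psi=0 .
\ee
This is a wave equation on the whole $x$ axis, and its propagation speed is again $1/\sqrt{48\theta}$. Its Cauchy problem needs no boundary condition, and the positive quantity $\int(48\theta|\psi_\tau|^2+|\psi_x|^2)dx$ is conserved.

For a time dependence $e^{iE\tau}$ with $E>0$, Eq.~(\ref{KG}) is Bessel's equation. Its solutions are $J_{\pm i\nu}(r)$, where
\be
r=\frac23\sqrt{24E}\,a^{3/2},\qquad\nu=8E\sqrt{\theta/3}.
\ee
Contraction corresponds to $\Pi>0$. The solution that is purely contracting as $a\to0$ is therefore $J_{i\nu}\propto e^{i\sqrt{48\theta}Ex}$. At large $a$ it behaves as \cite{Watson}
\be
J_{i\nu}(r)\sim\frac{1}{\sqrt{2\pi r}}\left[e^{\pi\nu/2}e^{i(r-\pi/4)}+e^{-\pi\nu/2}e^{-i(r-\pi/4)}\right].
\ee
The first term is the incident contracting wave, and the second is the expanding wave. The flux $\Im(\bar\psi\psi_x)$ does not depend on $x$. The ratio of the expanding flux to the incident flux gives the exact probability of a transition from contraction to expansion,
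\be\label{Pb}
\mathcal P(E)=e^{-2\pi\nu}=\exp\left(-16\pi E\sqrt{\theta/3}\right).
\ee
The bounce becomes certain as $\theta\to0$, and it is exponentially unlikely when $E\sqrt\theta\gg1$.

\section{Discussion and concluding remarks}\label{s6}

We have shown that the $RT$ coupling is compatible with an exact quantum time. The clock is given by the canonical transformation (\ref{ct}), and condition (\ref{MA}) identifies all the models with $f_{RR}\ne0$ for which it leads to a Schr\"odinger equation. For dust the coupling also makes the evolution unique, in both the isotropic and the Bianchi type I geometries. The same statement is false in the polynomial $f(R)$ theories obtained by switching the coupling off.

These results do not imply that the classical singularity is removed. In the terminology of Gotay and Demaret \cite{GD} (see also \cite{GM}), the coupling turns a slow clock into a fast one. The Big Bang is moved to infinite $\tau$, and a wave packet may approach it asymptotically. Equation (\ref{Pb}) shows that in the $R+\theta RT$ model a large contracting Universe does so with probability close to one.

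Several questions are left open. For $w>0$ we have not decided whether a boundary condition is needed at $a=\infty$. For open Universes the coefficient $g_0$ in (\ref{coef}) can change sign, and our method does not apply. We have used one factor ordering throughout. Finally, our state space does not exclude the region $f_R<0$, and we have not examined the stability of inhomogeneous perturbations.

\appendix

\section{Proof of the local conservation law}

The proof of Lemma~\ref{l1} uses a mollifier in the variable $x$, in the manner of Friedrichs \cite{Fried}. We choose a resolvent as the mollifier, because its commutator with the unbounded potential can then be computed exactly and absorbed.

\subsection{A normal form}

We first map $\Omega$ onto a product $\mathbb R\times I'$, with coordinates $(x,u)$.
\begin{itemize}
\item If $I$ is unbounded, put $u=v-a\chi_0$, $I'=I-\chi_0$, $b=a\chi_0$ and $m=M$.
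\item If $I$ is bounded, put $u=v/a$, $I'=I$, $b=u$ and $m=aM$.
\end{itemize}
In both cases the chain rule gives
\be
\int\bar\varphi A\psi\,dx\,dv=\int\bar\varphi\,\mathcal A\psi\,dx\,du,\qquad\mathcal A=\partial_x\partial_u-\partial_ub\,\partial_u+m .
\ee
Let $x$ range over a compact interval. We claim that, after a constant is added to $m$, there is a constant $C_0$ such that
\be\label{bd}
m\ge1,\qquad|\partial_xm|\le C_0m,\qquad|b|\le C_0,\qquad|\partial_xg_0|\le C_0g_0,
\ee
where the derivatives are taken at fixed $u$.

For bounded $I$ this follows at once from $m=6a^6V(u)-36ka^4u$ and (A2). For unbounded $I$ we have $m=6a^5V(\chi)-36ka^3\chi$ and $\partial_x\chi=-(\chi-\chi_0)$. By (A3), $|\partial_xm|\le C(1+|V|+|\chi|)$. Since $V$ is bounded below and superlinear, $m$ plus a suitable constant is at least $C^{-1}(1+|V|+|\chi|)$. The bound on $g_0$ follows from the condition on $W$.

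Let $Y$ be the completion of $C_c^\infty(I')$ in the norm whose square is $\int(g_0(0,u)|\psi|^2+|\psi_u|^2)du$, and let $X=L^2(\mathbb R;Y)$. Note that $Y\subset H_0^1(I')$. By (\ref{bd}), the norms of $X$ and of (\ref{ip}) are equivalent on functions supported in a fixed compact interval of $x$.

\subsection{Functions with compact support in $x$}

\begin{lemma}\label{l2}
Let $\psi\in X$ have compact support in $x$. Suppose that $\mathcal A\psi=\Lambda$ as distributions, where $\Lambda$ is a bounded antilinear functional on $X$. Then $\Lambda(\psi)$ is real.
\end{lemma}

{\it Proof.} Adding a constant to $m$ changes $\Lambda(\psi)$ by a real number. We may also replace $x$, inside $m$ and $b$, by a smooth function that equals $x$ near the support of $\psi$ and is constant for large $|x|$. This does not change $\mathcal A\psi$. We can therefore assume that the first three bounds in (\ref{bd}) hold for all $x$. Below, $\|\cdot\|$ is the norm of $L^2(dx\,du)$.

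For $0<\varepsilon\le1/(4C_0)$ let $\mathcal J=(1+\varepsilon\partial_x)^{-1}$. This operator and its adjoint are
\be
(\mathcal J\psi)(x)=\frac1\varepsilon\int_0^\infty e^{-s/\varepsilon}\psi(x-s)\,ds,\qquad(\mathcal J^*\psi)(x)=\frac1\varepsilon\int_0^\infty e^{-s/\varepsilon}\psi(x+s)\,ds .
\ee
Both are contractions on $X$, and both tend strongly to the identity as $\varepsilon\to0$. Put $\psi_\varepsilon=\mathcal J\psi$. Then $\psi=\psi_\varepsilon+\varepsilon\partial_x\psi_\varepsilon$, and consequently
\be\label{comm}
\varepsilon\|\partial_x\psi_\varepsilon\|=\|\psi-\psi_\varepsilon\|\to0,\qquad\mathcal J(m\psi)=m\psi_\varepsilon-\varepsilon\mathcal J\big((\partial_xm)\psi_\varepsilon\big).
\ee

Choose cutoffs $\eta_L\in C_c^\infty(I')$ with $0\le\eta_L\le1$, which equal 1 on any given compact set for large $L$, and which satisfy $|\eta_L'|\le C(1+{\rm dist}(u,\partial I')^{-1})$. By Hardy's inequality, multiplication by $\eta_L^2$ is bounded on $X$ uniformly in $L$. It tends strongly to the identity, because it does so on a dense subspace.

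The coefficient $m$ is bounded on the support of $\eta_L$. By density, we may therefore test the equation with $\varphi=\mathcal J^*(\eta_L^2\psi_\varepsilon)$, whose first derivatives are square integrable. Using (\ref{comm}) we obtain
\be\label{id}
-\int\eta_L^2\,\overline{\partial_x\psi_\varepsilon}\,\partial_u\psi_\varepsilon+Q-\mathcal R=\Lambda(\varphi)-\int b\,\bar\varphi_u\psi_u,
\ee
where
\be
Q=\int\eta_L^2m|\psi_\varepsilon|^2,\qquad\mathcal R=\varepsilon\int\eta_L^2\,\overline{\mathcal J^*\psi_\varepsilon}\,(\partial_xm)\psi_\varepsilon .
\ee
The right-hand side of (\ref{id}) is bounded by a constant $C$ independent of $\varepsilon$ and $L$. As $L\to\infty$ and then $\varepsilon\to0$, it tends to $\Lambda(\psi)-\int b|\psi_u|^2$.

By (\ref{bd}), $m(x,u)\le e^{C_0s}m(x+s,u)$ for $s\ge0$. Minkowski's inequality then gives
\be
\|\eta_Lm^{1/2}\mathcal J^*\psi_\varepsilon\|\le\frac{Q^{1/2}}{1-\varepsilon C_0/2}\le2Q^{1/2},\qquad\text{so that}\qquad|\mathcal R|\le2C_0\varepsilon Q\le\frac Q2 .
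\ee
The real part of (\ref{id}) now yields $Q/2\le\|\partial_x\psi_\varepsilon\|\,\|\psi_u\|+C$. Hence
\be
|\mathcal R|\le4C_0\big(\|\psi-\psi_\varepsilon\|\,\|\psi_u\|+C\varepsilon\big),
\ee
which tends to zero with $\varepsilon$, uniformly in $L$.

Finally we take the imaginary part of (\ref{id}). The term $Q$ is real. As $L\to\infty$ the first term tends to $-\int\overline{\partial_x\psi_\varepsilon}\,\partial_u\psi_\varepsilon$. This is real by Plancherel's theorem, since the extension of $\psi_\varepsilon$ by zero belongs to $H^1(\mathbb R^2)$. Letting $\varepsilon\to0$, we conclude that $\Im\Lambda(\psi)=0$. \hfill$\square$

\subsection{Proof of Lemma~\ref{l1}}

We treat the Bianchi type I case; the FRW case is obtained by omitting $\omega$ and $\xi_2$. Let $\Psi=(\psi,\omega)\in D(H^*)$ and $H^*\Psi=(\xi_1,\xi_2)$. By the definition of the adjoint,
\be\label{adj}
A\psi+\kappa\omega=G\xi_1,\qquad\kappa\psi-v\omega=|S|\xi_2
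\ee
as distributions. The first equation gives
\be
A(\zeta\psi)=G(\zeta\xi_1)+\zeta'\psi_v-\kappa\zeta\omega .
\ee
The right-hand side has compact support in $x$ and defines a bounded functional on $X$. Applying Lemma~\ref{l2} to $\zeta\psi$, we find
\be
\Im\langle\zeta^2\psi,\xi_1\rangle_G=-\int\zeta\zeta'j\,dx+\kappa\,\Im\!\int\zeta^2\bar\psi\omega\,dx\,dv .
\ee
The second equation in (\ref{adj}) holds pointwise almost everywhere. Multiplying it by $\zeta^2\bar\omega$, taking the imaginary part and integrating gives
\be
\Im\!\int\zeta^2|S|\,\bar\omega\xi_2\,dx\,dv=-\kappa\,\Im\!\int\zeta^2\bar\psi\omega\,dx\,dv .
\ee
The sum of the last two equations, multiplied by two, is (\ref{flux}). \hfill$\square$

\end{document}
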